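\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\fund}{\mathbb S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\kb}{\overline k}

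\begin{document}

\title{Simple and projective functors over semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correspondences are matrices over the Boolean semiring, and Bouc and Th\'evenaz found which simple correspondence functors are projective. We solve this problem, over every field, for matrices over any finite semiring, and more generally for any semiadditive category with finite sets of morphisms. With no finiteness assumption on the semiring or the category, we find all simple projective functors whose evaluations are finite-dimensional. Pole posets reappear for equivariant correspondences and for finite lattices, whereas truncated tropical semirings lead to antipodal quasi-metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to extend to all semirings a theorem of Bouc and Th\'evenaz on correspondence functors, that is, on linear representations of the category of finite sets and Boolean matrices. Over a field~$k$, the simple correspondence functors $S_{E,R,V}$ are indexed by a finite poset $(E,R)$ and a simple $k\Aut(E,R)$-module~$V$, see~\cite{BT1}. By the main theorem of~\cite{BT2}, such a functor is projective precisely when $V$ is projective and $(E,R)$ is a \emph{pole poset}. The latter condition amounts to saying that each element is incomparable with at most one other.

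If the Boolean semiring $\BB$ is replaced by a finite field~$\FF_q$, with $q$ invertible in~$k$, the answer looks quite different. Building on work of Kov\'acs~\cite{Ko}, Kuhn~\cite{Ku} proved that the functor category is the product of the module categories of the algebras $k\mathrm{GL}_n(\FF_q)$, so only the condition on~$V$ remains. We give one criterion for projectivity which covers both situations.

Let $A$ be a semiring and let $\CF_k(A)$ be the category of all contravariant functors from finitely generated projective right $A$-modules to $k$-vector spaces. Restricting to free modules identifies them with functors on finite sets and matrices over~$A$. Thus $\CF_k(\BB)$ is the category of correspondence functors. A finite projective module~$P$ and a simple right $k\Aut(P)$-module~$V$ determine a simple functor~$S_{P,V}$, and every simple functor arises in this way if $A$ is finite (see Section~\ref{S-functors}). Here and below, `finite' refers to cardinality.

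For $x\in P$ and $\xi\in P^*=\Hom_A(P,A)$, write $x\xi$ for the endomorphism $t\mapsto x\,\xi(t)$. A \emph{faithful character} of~$P$ is a monoid homomorphism $\chi:(\End(P),+)\to(\kb,\cdot)$ such that, whenever $x\neq y$, we have $\chi(x\xi)\neq\chi(y\xi)$ for some~$\xi$. The field $\kb$ is an algebraic closure of~$k$, and $\chi$ may take the value zero.

\begin{theorem}\label{main}
Let $A$ be any semiring and $k$ any field. Let $P$ be a finite projective $A$-module and $V$ a simple $k\Aut(P)$-module. The functor $S_{P,V}$ is projective if and only if the following three conditions hold.
\begin{enumerate}
\item $V$ is a projective $k\Aut(P)$-module.
\item $P$ has a faithful character.
\item If a maximal submodule $N$ of~$P$ is not a retract of~$P$, then the pointwise stabilizer of~$N$ in $\Aut(P)$ fixes no nonzero vector of~$V$.
\end{enumerate}
Every simple projective functor in $\CF_k(A)$ with finite-dimensional evaluations is obtained in this way. If $A$ is finite, these are all the simple projective functors.
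\end{theorem}

We actually prove the result for an arbitrary semiadditive category (Proposition~\ref{finite} and Theorem~\ref{general}). This includes, for instance, the category of all finite lattices. Over an infinite semiring there may be simple projective functors with infinite-dimensional evaluations (Example~\ref{infinite}), and we do not classify those.

Call $P$ a \emph{pole object} if it has a faithful character and all its maximal submodules are retracts. In Section~\ref{S-fundamental}, we show that these are the objects whose fundamental functor is projective. When $1+1=1$ in~$A$, Theorem~\ref{main} takes the same shape as the theorem of Bouc and Th\'evenaz: $S_{P,V}$ is projective if and only if $P$ is a pole object and $V$ is projective. In Sections~\ref{S-lattices} and~\ref{S-tropical}, we determine the pole objects for two families of such semirings.

\begin{theorem}\label{explicit}
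Let $k$ be a field.
\begin{enumerate}
\item Let $\Gamma$ be a finite group. The simple functors on finite $\Gamma$-sets and $\Gamma$-stable correspondences are indexed by a finite $\Gamma$-poset~$E$ and a simple $k\Aut_\Gamma(E)$-module~$V$. Such a functor is projective if and only if $V$ is projective and $E$ is a pole poset.
\item Let $n\geq2$ and let $\TT_n=\{0,\dots,n\}$ be the tropical semiring truncated at~$n$. The simple functors in $\CF_k(\TT_n)$ are indexed by a finite quasi-metric space $(E,d)$ with distances in~$\TT_n$ and a simple $k\Aut(E,d)$-module~$V$. Such a functor is projective if and only if $V$ is projective and, for each $e\in E$, there exists $f\in E$ with
$$d(f,t)+d(t,e)=n\qquad\text{for all }t\in E .$$
\end{enumerate}
\end{theorem}

The main theorem of~\cite{BT2} is the case $\Gamma=1$ of~(a). It is not used in our proofs.

Faithful characters are modelled on the generating characters of finite Frobenius rings~\cite{Wo}. For lattices, they correspond to the dualizing elements of quantale theory~\cite{Sa}. Steinberg~\cite[Theorem~4.3]{St2} used generating characters to prove that the multiplicative monoid of a finite Frobenius ring has a Frobenius algebra in nondescribing characteristic, and he recovered the theorem of Kov\'acs from this. Our use of self-injectivity follows his idea. For correspondence functors, self-injectivity is in~\cite[Section~10]{BT1}. The simple functors on additive categories are studied, with other parametrizations, in~\cite{DTV} and~\cite{DG}.

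The proof has two further ingredients. The first is that projectivity forces the existence of a faithful character (Proposition~\ref{exists}), which is why no hypothesis on the semiring or on the characteristic is needed. The second is a result on intersections of maximal right ideals (Proposition~\ref{intersection}), with which we begin.

\section{Semirings, maximal right ideals, and left identities}\label{S-ideals}

All semirings have a commutative addition, an absorbing zero and an identity element. In this section, $B$ is a finite semiring and $G$ is its group of units. By finiteness, $ab\in G$ forces $a,b\in G$.

A \emph{right ideal} is an additive submonoid $\fa$ with $\fa B\subseteq\fa$. We say that $u\in B$ \emph{fixes}~$\fa$ if $ux=x$ for all $x\in\fa$, and we let $G_\fa$ be the group of units which fix~$\fa$. A \emph{left identity} of~$\fa$ is an element of~$\fa$ which fixes~$\fa$. We call $\fa$ \emph{split} if it has a left identity, or equivalently if $\fa=uB$ with $u^2=u$.

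If $1+1=1$, we order $B$ by setting $a\leq b$ when $a+b=b$. Both operations preserve this order. A unit comparable with~$1$ is then equal to~$1$, because its powers form a monotone periodic sequence.

\begin{lemma}\label{fix}
Let $\fm$ be a maximal right ideal and suppose that $u\in B$ fixes~$\fm$.
\begin{enumerate}
\item If $u\notin G$, then $u$ is a left identity of~$\fm$.
\item If $1+1=1$ and $u\not\leq1$, then $1+u$ is a left identity of~$\fm$. In particular, if $1+1=1$ and $\fm$ is not split, then $G_\fm$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\fm\subseteq uB\neq B$, so $\fm=uB$.

(b) The element $1+u$ fixes~$\fm$, and it is not a unit since $1+u>1$. Now apply~(a).
\end{proof}

When $1+1=1$, we write $q_\fm$ for the sum of all elements $x\in\fm$ with $x\leq1$. It is the largest such element.

\begin{lemma}\label{generator}
Suppose that $1+1=1$. For each maximal right ideal~$\fm$, there is an idempotent $p_\fm\leq1$ with the following properties.
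\begin{enumerate}
\item For $x\in B$, we have $x\notin\fm$ if and only if $p_\fm\in xB$.
\item $p_\fm+q_\fm=1$.
\item If $\fn\neq\fm$ is a maximal right ideal, then $p_\fm\in\fn$, hence $p_\fm\leq q_\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c$ maximal subject to $q_\fm\leq c<1$ and put
$$D=\{a\in B\mid a\leq1,\ a\not\leq c\}=\{a\in B\mid a+c=1\}.$$
If $a,a'\in D$, then $1=(a+c)(a'+c)\leq aa'+c\leq1$, so $aa'\in D$. Since $aa'\leq a$ and $aa'\leq a'$, the finite nonempty set~$D$ has a least element $p=p_\fm$, and $p^2=p$.

(a) If a sum lies in~$D$, then so does one of its terms. Hence $\{x\mid xB\cap D=\emptyset\}$ is a right ideal. It is proper and contains~$\fm$, so it equals~$\fm$. If $x\notin\fm$, we can therefore find $b$ with $xb\in D$. Then $p=p^2\leq xbp\leq p$, so $p\in xB$. The converse holds because $p\in D$.

(b) As $p\notin\fm$, we can write $1=x+pb$ with $x\in\fm$. Both terms are at most~$1$, so $x\leq q_\fm$ and $pb=p(pb)\leq p$.

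(c) Apply (a) to an element of $\fn$ outside~$\fm$.
\end{proof}

\begin{lemma}\label{two}
Suppose that $1+1=1$, and let $\fm$ and $\fn$ be distinct split maximal right ideals.
\begin{enumerate}
\item $\fn=p_\fm B+(\fm\cap\fn)$.
\item If $\fm$ has a left identity $u\leq1$ such that $u\fn\not\subseteq\fn$, then $q_\fn$ is a left identity of~$\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{generator} throughout.

(a) The elements $p_{\mathfrak l}$, for $\mathfrak l$ a maximal right ideal, generate $B$ as a right ideal, since no maximal right ideal contains them all. Let $v$ be a left identity of~$\fn$. Then $\fn=vB$ is generated by $vp_\fn$, by~$p_\fm$, and by the elements $p_{\mathfrak l}\in\fm\cap\fn$ with $\mathfrak l\neq\fm,\fn$. If $vp_\fn\in\fm$, we are done. Otherwise $p_\fm=vp_\fn b$ for some~$b$. Since $p_\fn b\in\fm$ and $p_\fm\notin\fm$, we have $vp_\fn b\neq p_\fn b$, and so $p_\fn b\notin\fn$. Hence $p_\fn\in p_\fn bB$, which gives $vp_\fn\in p_\fm B$.

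(b) By (a), $up_\fm\notin\fn$, so $p_\fn=uf$ for some $f\in p_\fm B$. Let $x\in\fm\cap\fn$ and put $y=x+fx$. Then $uy=x+p_\fn x=x$. If $y$ were outside~$\fm$, we would get $f\in yB$ and $p_\fn=uf\in xB\subseteq\fn$, which is false. Thus $y\in\fm$ and $y=uy=x$, that is, $fx\leq x$. It follows that
$$p_\fn x=ufx\leq fx=p_\fm fx\leq p_\fm x\leq q_\fn x ,$$
whence $x=p_\fn x+q_\fn x=q_\fn x$. Also $p_\fm=p_\fm^2\leq q_\fn p_\fm\leq p_\fm$. By~(a), $q_\fn$ fixes~$\fn$.
\end{proof}

\begin{proposition}\label{intersection}
Let $B$ be a finite semiring in which $(n+1)\cdot1=1$ for some integer $n\geq1$. Then every intersection of split maximal right ideals is split.
\end{proposition}

\begin{proof}
Let $\fa=\bigcap_i\fm_i$ be such an intersection and put $z=n\cdot1$. This element is central and satisfies $z+1=1$ and $z+z=z=z^2$. We treat three cases of increasing generality.

\medskip\noindent
{\bf Case 1.} Suppose that $1+1=1$. Choose a left identity $u_i$ of each~$\fm_i$, with $u_i\leq1$ whenever this is possible. For the remaining indices we can take $u_i\geq1$, by Lemma~\ref{fix}. Let $s$ be a minimal element of the multiplicative monoid generated by the $u_i\leq1$, and let $t$ be a maximal element of the monoid generated by the others. Clearly $st$ fixes~$\fa$.

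If $u_i\leq1$, then $u_is=s$ by minimality, so $st\in\fm_i$. For any other index~$j$, maximality gives $t=u_jt\in\fm_j$. Moreover $s\fm_j\subseteq\fm_j$ by Lemma~\ref{two}, because $\fm_j$ has no left identity below~$1$. Thus $st\in\fm_j$, and $st$ is a left identity of~$\fa$.

\medskip\noindent
{\bf Case 2.} Suppose that no $\fm_i$ contains~$z$. Multiplication by~$z$ is a homomorphism from $B$ onto the semiring~$zB$, whose identity element is~$z$. The right ideal $\{b\mid zb\in\fm_i\}$ is proper and contains~$\fm_i$, so it equals~$\fm_i$. Therefore $z\fm_i$ is a split maximal right ideal of~$zB$ with inverse image~$\fm_i$. By Case~1, $\bigcap_iz\fm_i$ has a left identity~$w$. Then $w\in\fa$, and $wx=wzx=zx$ for all $x\in\fa$.

Let $H=\{h\in B\mid h+z=1\}$. For $h\in H$, we have $zh\leq z$ in~$zB$. Expanding $(h+z)(h'+z)$ now shows that $H$ is a multiplicative monoid. By maximality of~$\fm_i$, we can write $1=h_i+zb_i$ with $h_i\in\fm_i$. Multiplying by~$z$ gives $zb_i\leq z$, so $1=1+z=h_i+z$ and $h_i\in H$. Choose $h\in H$ with $zh$ minimal. As $zh_ih\leq zh$, we get $zh=zh_ih\in\fm_i$, hence $h\in\fm_i$, for all~$i$. So $h+w\in\fa$, and $(h+w)x=hx+zx=x$ for all $x\in\fa$.

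\medskip\noindent
{\bf Case 3.} In general, we start from Case~2 and intersect, one at a time, with the $\fm_i$ which contain~$z$. So let $\mathfrak b$ be a right ideal with a left identity~$w$, and let $\fm$ be a maximal right ideal with a left identity~$u$, such that $z\in\fm$. We have to prove that $\mathfrak b\cap\fm$ is split. We may assume that $\mathfrak b\not\subseteq\fm$, so that $1=m+c$ with $m\in\fm$ and $c\in\mathfrak b$. Note that $z+zm=z+zc=z$ and $zu=z$.

Write $-b$ for $(2n-1)b$, so that $b-b=zb$, and put $l=1-u$. Then $u+l=1$, $zl=z$, and $lx=zx$ for $x\in\fm$. Consider
$$w'=(u+ml)w\in\fm .$$
For $x\in\mathfrak b\cap\fm$, we have $w'x=x+zmx=x$. Next, $1=u+ml+cl$ gives
$$1-cl=u+ml+zc=u+ml ,$$
because $u=u+z$ absorbs~$zc$. Hence $w'=w-clw\in\mathfrak b$, and $w'$ is a left identity of $\mathfrak b\cap\fm$.
\end{proof}

\section{Functors on a semiadditive category}\label{S-functors}

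From now on, $k$ is a field and $\CA$ is an essentially small \emph{semiadditive} category, that is, a category with finite biproducts. Its sets of morphisms are commutative monoids and composition is biadditive. Let $\CF_k(\CA)$ be the category of all contravariant functors from $\CA$ to $k$-vector spaces; they are not required to be additive. We assume that idempotents split in~$\CA$. This is no restriction, since idempotent completion does not change~$\CF_k(\CA)$. Morphisms act on the right, so we write $y\psi$ for $F(\psi)(y)$.

For a set~$U$, let $kU$ be the vector space with basis $\{[u]\mid u\in U\}$. Let $P$ be an object and let $B=\End(P)$. Then $B$ is a semiring, and $kB$ denotes the algebra of its \emph{multiplicative} monoid. The functor $F_P=k\Hom(-,P)$ is projective, with endomorphism algebra~$kB$. As in~\cite{BT1}, we attach to a right $kB$-module~$W$ the functors
$$L_{P,W}=W\otimes_{kB}F_P\qquad\text{and}\qquad S_{P,W}=L_{P,W}/J_{P,W},$$
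where
$$J_{P,W}(X)=\{y\in L_{P,W}(X)\mid y\psi=0\text{ for all }\psi:P\to X\}.$$
The functor $L_{P,W}$ is generated by its evaluation $W$ at~$P$, and $J_{P,W}$ is its largest subfunctor vanishing at~$P$. This has two standard consequences. If $W$ is simple, then $S_{P,W}$ is simple. If $S$ is a simple functor and $W=S(P)\neq0$, then $W$ is simple and $S\cong S_{P,W}$.

\begin{lemma}\label{projective}
Let $W$ be a finitely generated right $kB$-module. Then $S_{P,W}$ is projective if and only if $W$ is projective and $J_{P,W}=0$.
\end{lemma}

\begin{proof}
If $S_{P,W}$ is projective, then $J_{P,W}$ has a complement in~$L_{P,W}$. This complement contains $L_{P,W}(P)$, so it is the whole of $L_{P,W}$ and $J_{P,W}=0$. A surjection $(kB)^r\to W$ then induces a split surjection $F_P^r\to L_{P,W}$, and evaluating at~$P$ shows that $W$ is projective. Conversely, if $W$ is a direct summand of $(kB)^r$, then $L_{P,W}$ is a direct summand of~$F_P^r$.
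\end{proof}

Suppose that $B$ is finite and let $G=\Aut(P)$. The nonunits span a two-sided ideal~$I$ of~$kB$, with $kB/I\cong kG$. We view every $kG$-module as a $kB$-module through this quotient. Part~(a) below is the classical argument of Clifford, Munn and Ponizovski\u\i\ (see \cite[Chapter~5]{St1}).

\begin{proposition}\label{finite}
Let $S$ be a simple functor in~$\CF_k(\CA)$.
\begin{enumerate}
\item If $S(Q)\neq0$ and $\End(Q)$ is finite, then $S\cong S_{P,V}$ for some retract $P$ of~$Q$ and some simple $k\Aut(P)$-module~$V$.
\item If $S$ is projective and has finite-dimensional evaluations, then $S\cong S_{P,V}$, where $\Hom(Y,P)$ is finite for all~$Y$ and $V$ is a simple $k\Aut(P)$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with an observation on a finite semigroup~$\Sigma$. In a product of more than $|\Sigma|$ elements, two initial segments coincide, say $s=st$, and then $s=se$ for an idempotent power~$e$ of~$t$. Consequently, if all idempotents of~$\Sigma$ act as zero on a module, then $k\Sigma$ acts nilpotently on it.

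(a) Among the retracts $P$ of~$Q$ with $S(P)\neq0$, choose one with $|\End(P)|$ minimal. Every idempotent $e\neq1$ of $\End(P)$ factors through a retract with fewer endomorphisms, so it acts as zero on~$S(P)$. Thus the ideal~$I$ acts nilpotently on the simple module $V=S(P)$, and so $VI=0$.

(b) We have $S\cong\varepsilon F_X$ for some object~$X$ and some idempotent $\varepsilon=\sum_ic_i[\varphi_i]$ of $k\End(X)$, where the $\varphi_i$ are distinct and the $c_i$ are nonzero. For every $\psi:Y\to X$, the space $\varepsilon F_X(X\oplus Y)$ contains
$$\varepsilon\,[(\id_X,\psi)]=\sum_ic_i\,[(\varphi_i,\varphi_i\psi)],$$
and no cancellation occurs in this sum. A finite-dimensional subspace of $F_X(X\oplus Y)$ involves only finitely many basis elements. Hence every set $\varphi_i\Hom(Y,X)$ is finite.

In particular, $\Sigma=\bigcup_i\varphi_i\End(X)$ is a finite semigroup. The idempotent $\varepsilon\in k\Sigma$ does not annihilate $\varepsilon F_X(X)$, so some idempotent $e\in\Sigma$ does not annihilate~$S(X)$. Its image~$Q$ satisfies $S(Q)\neq0$, and $\Hom(Y,Q)\cong e\Hom(Y,X)$ is finite for all~$Y$. Now apply~(a).
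\end{proof}

\section{Faithful characters}\label{S-characters}

A \emph{character} of a commutative monoid~$M$ is a map $\chi:M\to\kb$ with $\chi(0)=1$ and $\chi(a+b)=\chi(a)\chi(b)$. By Dedekind's lemma, distinct characters are linearly independent.

\begin{definition}\label{def-faithful}
Let $P$ be an object of~$\CA$ and $B=\End(P)$. A \emph{faithful character} of~$P$ is a character $\chi$ of $(B,+)$ with the following property: for any two distinct morphisms $\varphi,\varphi':X\to P$, there exists $\psi:P\to X$ such that $\chi(\varphi\psi)\neq\chi(\varphi'\psi)$.
\end{definition}

We check in Lemma~\ref{modules} that this agrees with the definition given in the introduction.

\begin{proposition}\label{consequences}
Suppose that $P$ has a faithful character~$\chi$.
\begin{enumerate}
\item For every object~$X$, the matrix $\big(\chi(\varphi\psi)\big)$, with rows indexed by $\varphi\in\Hom(X,P)$ and columns by $\psi\in\Hom(P,X)$, has linearly independent rows.
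\item $J_{P,W}=0$ for every finitely generated projective $kB$-module~$W$.
\item If $B$ is finite, then $kB$ is self-injective and $(n+1)\cdot1=1$ in~$B$ for some $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The rows are pairwise distinct characters of $\Hom(P,X)$.

(b) By additivity, we may assume that $W=kB$. If $\sum_\varphi c_\varphi[\varphi]$ belongs to $J_{P,kB}(X)$, then $\sum_\varphi c_\varphi\chi(\varphi\psi)=0$ for all~$\psi$. By~(a), every $c_\varphi$ is zero.

(c) By (a), the square matrix $\big(\chi(ab)\big)_{a,b\in B}$ is invertible. So the linear extension of~$\chi$ makes $\kb B$ a Frobenius algebra. The dual of the regular $kB$-module therefore becomes projective over~$\kb$, hence is projective. Finally, $\chi(B)$ is a finite submonoid of $(\kb,\cdot)$, so its nonzero elements are $n$-th roots of unity for some~$n$. Then $\chi((n+1)b)=\chi(b)$ for all $b\in B$, and faithfulness gives $(n+1)\cdot1=1$.
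\end{proof}

The next result is a converse to part~(b).

\begin{proposition}\label{exists}
Suppose that $B=\End(P)$ is finite, let $G=\Aut(P)$, and let $V$ be a nonzero right $kG$-module. If $J_{P,V}=0$, then $P$ has a faithful character.
\end{proposition}

\begin{proof}
Each $J_{P,V}(X)$ is an intersection of kernels, so its formation commutes with extension of the field. We may thus assume that $k=\kb$. Give the vector space $kB$ a second product, defined by $[a]*[b]=[a+b]$. We obtain a finite-dimensional commutative algebra, whose maximal ideals are the kernels of the linear extensions of the characters of $(B,+)$. Since its radical is nilpotent, there are characters $\chi_1,\dots,\chi_r$, with repetitions allowed, such that
$$\Ker(\chi_1)*\dots*\Ker(\chi_r)=0 .$$

Suppose that none of them is faithful. For each~$i$, choose distinct morphisms $\varphi_i,\varphi_i':X_i\to P$ such that $[\varphi_i\psi]-[\varphi_i'\psi]\in\Ker(\chi_i)$ for all $\psi:P\to X_i$. Let $X=P\oplus X_1\oplus\dots\oplus X_r$. For $Z\subseteq\{1,\dots,r\}$, let $\theta_Z:X\to P$ be the morphism whose component is $\id_P$ on~$P$, $\varphi_i'$ on~$X_i$ if $i\in Z$, and $\varphi_i$ on~$X_i$ if $i\notin Z$. Put
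$$y=\sum_Z(-1)^{|Z|}\,[\theta_Z]\in F_P(X).$$
If $\psi:P\to X$ has components $\psi_0,\dots,\psi_r$, then
$$y\psi=[\psi_0]*\big([\varphi_1\psi_1]-[\varphi_1'\psi_1]\big)*\dots*\big([\varphi_r\psi_r]-[\varphi_r'\psi_r]\big)=0 .$$
So $v\otimes y\in J_{P,V}(X)$ for every $v\in V$.

Define a linear map $\lambda:F_P(X)\to kG$ by sending $[g\theta_\emptyset]$ to~$[g]$, for $g\in G$, and all other basis elements to zero. If $b\theta=g\theta_\emptyset$ with $b\in B$, then comparing the components on~$P$ shows that $b$ is a unit. It follows that $\lambda$ is a homomorphism of left $kB$-modules. The same comparison shows that $\theta_Z=g\theta_\emptyset$ forces $g=1$, hence $Z=\emptyset$. Thus $\lambda(y)=1$, and $\id_V\otimes\lambda$ maps $v\otimes y$ to~$v$. Hence $J_{P,V}(X)\neq0$, a contradiction.
\end{proof}

\section{Characterization of simple projective functors}\label{S-characterization}

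We now prove the main result in its general form. The module~$V$ need not be simple, which will be useful in Section~\ref{S-fundamental}.

\begin{theorem}\label{general}
Let $P$ be an object of~$\CA$ such that $B=\End(P)$ is finite, let $G=\Aut(P)$, and let $V$ be a nonzero finite-dimensional right $kG$-module. Then the three statements below are equivalent.
\begin{enumerate}
\item $S_{P,V}$ is a projective object of~$\CF_k(\CA)$.
\item $P$ has a faithful character and $V$ is projective over~$kB$.
\item $P$ has a faithful character, $V$ is projective over~$kG$, and $V^{G_\fm}=0$ for every maximal right ideal $\fm$ of~$B$ which is not split.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b). Combine Lemma~\ref{projective}, Proposition~\ref{consequences}(b) and Proposition~\ref{exists}.

\medskip
For the other implications, recall that if $V$ is projective over~$kG$ and $H\leq G$, then the norm map identifies the coinvariants $V_H=V\otimes_{kG}k(G/H)$ with the invariants~$V^H$.

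\medskip
(b) $\Rightarrow$ (c). Since $V$ is projective over~$kB$ and $VI=0$, it is projective over $kB/I=kG$. Let $\fm=\{b_1,\dots,b_r\}$ be a maximal right ideal which is not split, and let $\varphi=(b_1,\dots,b_r):P^r\to P$. For every $\psi:P\to P^r$, the composite $\varphi\psi$ lies in~$\fm$, so it annihilates~$V$. Hence $v\otimes[\varphi]\in J_{P,V}(P^r)=0$ for all $v\in V$. As $V$ is flat over~$kB$, the map
$$V\otimes_{kB}k(B\varphi)\longrightarrow V\otimes_{kB}F_P(P^r)$$
is injective. Its source is spanned by the elements $v\otimes[\varphi]$, so its source is zero.

If $b\varphi=g\varphi$ with $b\in B$ and $g\in G$, then $g^{-1}b$ fixes~$\fm$, so $b\in G$ by Lemma~\ref{fix}. Therefore $k(B\varphi)/I\,k(B\varphi)$ is the permutation module on $G\varphi\cong G/G_\fm$. We conclude that $V_{G_\fm}\cong V\otimes_{kB}k(B\varphi)=0$.

\medskip
(c) $\Rightarrow$ (b). By Proposition~\ref{consequences}(c), the algebra $kB$ is self-injective and Proposition~\ref{intersection} applies. Let $\fa_1,\dots,\fa_r$ be intersections of split maximal right ideals. Each $\fa_i$ has a left identity~$u_i$, so $k\fa_i=[u_i]kB$ is a projective right $kB$-module. We claim that $k(\fa_1\cup\dots\cup\fa_r)$ is projective as well. This is trivial for $r=0$. Otherwise put $U'=\fa_1\cup\dots\cup\fa_{r-1}$ and consider the exact sequence
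$$0\longrightarrow k(U'\cap\fa_r)\longrightarrow kU'\oplus k\fa_r\longrightarrow k(U'\cup\fa_r)\longrightarrow0 .$$
Induction on~$r$ applies to $U'$ and to $U'\cap\fa_r=\bigcup_{i<r}(\fa_i\cap\fa_r)$. So the first two terms are projective. The first is then injective, the sequence splits, and the claim follows.

Let $U$ be the union of all split maximal right ideals. By the claim, $kU$ is injective, so $M=kB/kU$ is a projective right $kB$-module. Left multiplication by~$G$ preserves~$U$, so $M$ is a $(kG,kB)$-bimodule. Since $V$ is projective over~$kG$, the module $V\otimes_{kG}M$ is projective over~$kB$.

Any $b\in B$ outside $G\cup U$ belongs to a maximal right ideal~$\fm$ which is not split. The map $v\mapsto v\otimes[b]$ factors through $V_{G_\fm}=0$. Therefore every element of $V\otimes_{kG}M$ has the form $v\otimes[1]$, and the $kB$-linear surjection
$$V\otimes_{kG}M\longrightarrow V,\qquad v\otimes[b]\longmapsto vb ,$$
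is an isomorphism. So $V$ is projective over~$kB$.
\end{proof}

For the rest of this section, $A$ is a semiring and $\CA$ is a full subcategory of the category of finitely generated right $A$-modules, containing~$A$ and closed under finite direct sums and retracts.

\begin{lemma}\label{modules}
Let $P\in\CA$ be a finite module and let $B=\End(P)$.
\begin{enumerate}
\item A character $\chi$ of $(B,+)$ is faithful if and only if, for all $x\neq y$ in~$P$, there exists $\xi\in P^*$ with $\chi(x\xi)\neq\chi(y\xi)$.
\item If $P$ has a faithful character, then $P$ is a projective $A$-module.
\item In that case, $N\mapsto\Hom(P,N)$ is a bijection from the maximal submodules of~$P$ to the maximal right ideals of~$B$. An element of~$B$ fixes $\Hom(P,N)$ if and only if it is the identity on~$N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The stated condition is Definition~\ref{def-faithful} for $X=A$. If it holds and $\varphi,\varphi':X\to P$ differ at $t\in X$, choose $\xi$ separating $\varphi(t)$ from $\varphi'(t)$ and take $\psi=t\xi$.

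(b) Let $C\subseteq B$ be the set of finite sums of endomorphisms~$x\xi$. By~(a), the characters $c\mapsto\chi(bc)$ of~$C$ are pairwise distinct as $b$ runs over~$B$. By linear independence, $|B|\leq|C|$. So $\id_P=\sum_ix_i\xi_i$ for suitable $x_i$ and~$\xi_i$, which makes $P$ a retract of a free module.

(c) For a right ideal~$\fa$, consider the submodule $N_\fa=\{x\in P\mid xP^*\subseteq\fa\}$. The formulas $b(x)\xi=b\circ(x\xi)$ and $b=\sum_ib(x_i)\xi_i$ show that $\Hom(P,N_\fa)=\fa$. Also $N\subseteq N_{\Hom(P,N)}$ for every submodule~$N$. Both constructions preserve inclusions and properness, so they induce inverse bijections on maximal elements. If $u$ fixes $\Hom(P,N)$ and $x\in N$, then $u(x)\xi=x\xi$ for all~$\xi$, so $u(x)=x$ by~(a). The converse is clear.
\end{proof}

\begin{theorem}\label{module-version}
Let $P\in\CA$ be a finite module and let $V$ be a nonzero finite-dimensional $k\Aut(P)$-module. Then $S_{P,V}$ is projective in $\CF_k(\CA)$ if and only if $P$ is a projective $A$-module and conditions (a), (b) and (c) of Theorem~\ref{main} hold.
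\end{theorem}

\begin{proof}
Suppose that $P$ has a faithful character. Let $N$ be a maximal submodule and $\fm=\Hom(P,N)$. By Lemma~\ref{modules}, $P$ is projective, the left identities of~$\fm$ are the retractions onto~$N$, and $G_\fm$ is the pointwise stabilizer of~$N$. Now apply Theorem~\ref{general}.
\end{proof}

Theorem~\ref{main} follows by taking for $\CA$ the category of finitely generated projective modules. Its last two assertions come from Proposition~\ref{finite}, since $\Hom(A,P)\cong P$.

\section{Pole objects and projectivity of fundamental functors}\label{S-fundamental}

We return to an arbitrary~$\CA$. Let $P$ be an object such that $B=\End(P)$ is finite, and let $G=\Aut(P)$. Following the terminology of~\cite{BT2}, we call $\fund_P=S_{P,kG}$ the \emph{fundamental functor} of~$P$.

\begin{definition}
The object $P$ is a \emph{pole object} (over~$k$) if it has a faithful character and every maximal right ideal of~$B$ is split.
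\end{definition}

For modules, Lemma~\ref{modules} shows that this is the notion described in the introduction. Parts (a) and~(b) of the next result extend, over a field, Theorem~5.1 of~\cite{BT2} and the last assertion of its Proposition~8.3. For vector spaces over a finite field, (b) is the theorem of~\cite{Ko}.

\begin{theorem}\label{pole}
With this notation, the following hold.
\begin{enumerate}
\item $\fund_P$ is projective if and only if $P$ is a pole object.
\item In that case, $kB$ has a central idempotent $\varepsilon$ such that $I=(1-\varepsilon)kB$, $\varepsilon kB\cong kG$ and $\varepsilon F_P\cong\fund_P$.
\item Suppose that $1+1=1$ in~$B$ and let $V$ be a simple $kG$-module. Then $S_{P,V}$ is projective if and only if $V$ is projective and $P$ is a pole object. The latter condition does not depend on~$k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every subgroup of~$G$ has nonzero invariants in~$kG$, so this follows from Theorem~\ref{general}.

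(b) By Theorem~\ref{general}, $kB/I$ is projective, so $kB=K\oplus I$ for some right ideal~$K$, and $KI\subseteq K\cap I=0$. Over~$\kb$, the left annihilator of~$I$ is orthogonal to~$I$ for the nondegenerate form defined by a faithful character. Its dimension is thus at most $|G|=\dim K$. Hence $K$ is the left annihilator of~$I$, which is a two-sided ideal. Take for $\varepsilon$ the component of~$1$ in~$K$. Then $\varepsilon F_P\cong L_{P,kG}=\fund_P$ by Lemma~\ref{projective}.

(c) If $\fm$ is not split, then $V^{G_\fm}=V\neq0$ by Lemma~\ref{fix}(b). The equivalence therefore follows from Theorem~\ref{general}. All characters of $(B,+)$ take their values in $\{0,1\}$, so they do not depend on~$k$.
\end{proof}

Simple projective correspondence functors are also injective \cite[Theorem~10.6]{BT1}. In general, this depends on a counting condition.

\begin{proposition}\label{injective}
Suppose that all sets of morphisms in~$\CA$ are finite, and let $S_{P,V}$ be simple and projective. Then $S_{P,V}$ is injective if and only if $|\Hom(X,P)|=|\Hom(P,X)|$ for all~$X$.
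\end{proposition}

\begin{proof}
Write $F^\natural$ for the pointwise dual of a functor~$F$. Then $S_{P,V}^\natural$ is the simple functor on $\CA^{op}$ associated with $P$ and~$V^*$. It is a quotient of $F=k\Hom(P,-)$, which has finite-dimensional evaluations, and $F^\natural$ is injective. So $S_{P,V}$ is injective if and only if $S_{P,V}\to F^\natural$ splits, that is, if and only if $S_{P,V}^\natural$ is projective.

The $kB$-module $V$ is projective, hence injective, so $V^*$ is projective. By Theorem~\ref{general}, it remains to decide when $P$ has a faithful character in~$\CA^{op}$. If it has one, Proposition~\ref{consequences}(a), applied in $\CA$ and in~$\CA^{op}$, gives both inequalities between $|\Hom(X,P)|$ and $|\Hom(P,X)|$. Conversely, suppose that these numbers agree and let $\chi$ be faithful in~$\CA$. The matrices $\big(\chi(\varphi\psi)\big)$ are then invertible, so they have distinct columns and $\chi$ is faithful in~$\CA^{op}$.
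\end{proof}

\section{Pole objects for equivariant correspondences and lattices}\label{S-lattices}

Let $\Gamma$ be a finite group and let $A=\BB[\Gamma]$ be the semiring of subsets of~$\Gamma$. A finite right $A$-module is a finite lattice~$T$ with a right action of~$\Gamma$, addition being the join. Let $\Irr(T)$ be its $\Gamma$-poset of join-irreducible elements. We use three standard facts. A retract of a Boolean lattice by join-preserving maps is distributive. In a distributive lattice, an irreducible element lying below a join lies below one of its terms. A finite distributive lattice~$T$ is naturally isomorphic to the lattice of lower subsets of~$\Irr(T)$.

\begin{theorem}\label{lattices}
Let $T$ be a finite $\Gamma$-lattice and let $E=\Irr(T)$.
\begin{enumerate}
\item $T$ has a faithful character if and only if it is a projective $A$-module, and this holds if and only if $T$ is distributive.
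\item $T$ is a pole object if and only if $T$ is distributive and $E$ is a pole poset.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) (For $\Gamma=1$, compare with~\cite{Sa}.) By Lemma~\ref{modules} and the first fact above, it suffices to construct a faithful character when $T$ is distributive. Put $\chi(b)=0$ if $e\leq b(e)$ for some $e\in E$, and $\chi(b)=1$ otherwise. This is a character. Given $x\not\leq y$, choose $e\in E$ with $e\leq x$ and $e\not\leq y$, and define $\xi\in T^*$ by $\xi(t)=\{\gamma\in\Gamma\mid e\gamma\leq t\}$. Then $e\leq x\,\xi(e)$, so $\chi(x\xi)=0$. If $f\leq y\,\xi(f)$ with $f\in E$, then $e\gamma\leq f\leq y\gamma$ for some~$\gamma$, contrary to $e\not\leq y$. So $\chi(y\xi)=1$.

\medskip
(b) We may assume that $T$ is distributive. The maximal submodules are the sets $T-O$, where $O$ is a $\Gamma$-orbit in~$E$, because these are submodules and $E$ generates~$T$. Note that each orbit is an antichain.

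Suppose that $E$ is a pole poset. If $O$ contains an element~$e$ comparable with all of~$E$, then $O=\{e\}$ and we put
$$u(t)=\bigvee\{f\in E\mid f\neq e,\ f\leq t\}.$$
We have $u(e)<e$, and $u$ fixes every other element, since any $t>e$ lies above some irreducible $f>e$. Otherwise, each $f\in O$ is incomparable with exactly one element $\breve f$ of~$E$, and we put
$$u(t)=t\vee\bigvee\{\breve f\mid f\in O,\ f\leq t\}.$$
Every irreducible element which is not below $f$ is above or equal to~$\breve f$, so $t>f$ implies $t\geq\breve f$. Thus $u$ is the identity on $T-O$, and $u(f)=f\vee\breve f\notin O$ for $f\in O$. In both cases, $u$ is an $A$-linear retraction onto $T-O$.

Conversely, suppose that each $T-O$ is a retract. Let $E_2$ be the set of elements of~$E$ which are incomparable with some element of~$E$. Let $e\in E_2$ be incomparable with~$f\in E$, let $O$ be the orbit of~$e$, and let $u$ be a retraction onto $T-O$. If $u(e)<e$, then $u\leq\id$ by equivariance, and $e\leq e\vee f=u(e\vee f)\leq u(e)\vee f$, which is impossible. As $u(e)\neq e$, there is $\sigma(e)\in E$ with $\sigma(e)\leq u(e)$ and $\sigma(e)\not\leq e$. If $x\in E$ and $x\not\leq e$, then $e\vee x\notin O$, so $\sigma(e)\leq u(e\vee x)=e\vee x$. We obtain
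$$x\not\leq e\iff\sigma(e)\leq x\qquad(x\in E).$$

We finish in the spirit of \cite[Proposition~2.2]{BT2}. Since $\sigma(e)\leq f$, the element $\sigma(e)$ is incomparable with~$e$. So $\sigma$ maps $E_2$ to itself and $\sigma^2(e)\leq e$. The displayed equivalence shows that $\sigma$ is injective. Hence $\sigma^2$ is a permutation which never increases an element, so $\sigma^2=\id$. If $f\neq\sigma(e)$, then $f\not\leq\sigma(e)$, whence $e=\sigma^2(e)\leq f$, a contradiction. Thus $\sigma(e)$ is the only element incomparable with~$e$.
\end{proof}

The $\Gamma$-stable correspondences between two finite $\Gamma$-sets are the $A$-linear maps between their lattices of subsets. These lattices are projective $A$-modules and include the free ones, so the corresponding functor category is~$\CF_k(A)$. Theorem~\ref{explicit}(a) now follows from Theorems~\ref{pole}(c) and~\ref{lattices}.

\begin{remark}
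For $\Gamma=1$, the functor $S_{T,V}$ is the functor $S_{E,R^{op},V}$ of~\cite{BT2}, where $R$ is the order on~$E$ and $V$ is viewed as a left module. We can also take for $\CA$ the category of \emph{all} finite $\Gamma$-lattices. There is then a simple functor $S_{T,V}$ for every lattice~$T$. By the same two theorems, it is projective exactly when $T$ is distributive, $\Irr(T)$ is a pole poset and $V$ is projective.
\end{remark}

\section{Pole objects for truncated tropical semirings}\label{S-tropical}

Let $\TT_n=\{0,1,\dots,n\}$, with sum $a\oplus b=\min(a,b)$ and product $a\odot b=\min(a+b,n)$. Its zero is~$n$, its identity element is~$0$, and $\TT_1\cong\BB$. In this section, $+$ and $\leq$ have their usual meaning for integers.

An \emph{$n$-space} is a finite set~$E$ with a map $d:E\times E\to\{0,\dots,n\}$ satisfying the triangle inequality, such that $d(e,f)=d(f,e)=0$ if and only if $e=f$. Symmetry is not required. These are the quasi-metric spaces of Theorem~\ref{explicit}, and a $1$-space is just a poset. The matrix~$d$ is idempotent over~$\TT_n$, and its image is the projective module
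$$P_E=\{x:E\to\TT_n\mid x(f)\leq d(f,e)+x(e)\text{ for all }e,f\in E\}.$$
Put $g_e=d(-,e)\in P_E$. Every $x\in P_E$ satisfies $x=\bigoplus_eg_e\odot x(e)$, and $x(e)=0$ implies $x\leq g_e$.

\begin{lemma}\label{spaces}
Let $n\geq1$.
\begin{enumerate}
\item Every finitely generated projective $\TT_n$-module is isomorphic to some~$P_E$.
\item The maximal submodules of $P_E$ are the sets $P_E-\{g_e\}$. The isomorphisms $P_E\to P_{E'}$ correspond to the bijective isometries $E\to E'$.
\item $P_E$ has a faithful character.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be an idempotent matrix indexed by a finite set~$X$. If $M(x,y)<n$, there are arbitrarily long paths from $x$ to~$y$ of total weight $M(x,y)$, because $M$ equals all its powers. A long enough path contains a cycle of weight zero. Any vertex~$e$ of this cycle satisfies $M(e,e)=0$ and $M(x,y)=M(x,e)+M(e,y)$. Among the elements with $M(e,e)=0$, choose a set~$E$ of representatives for the equivalence relation $M(e,f)=M(f,e)=0$. Then $d=M_{E,E}$ makes $E$ an $n$-space. We have $M=M_{X,E}M_{E,X}$ and $d=M_{E,X}M_{X,E}$, so $M$ and $d$ have isomorphic images.

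(b) If $g_e=\bigoplus_ix_i\odot a_i$, then $x_i(e)=a_i=0$ for some~$i$, and so $g_e\leq x_i\leq g_e$. Thus $P_E-\{g_e\}$ is a submodule. Since the $g_e$ generate~$P_E$, these are the maximal submodules. An isomorphism therefore matches the generators~$g_e$. It preserves distances, because $d(e,f)$ is the least $a$ with $g_f\oplus(g_e\odot a)=g_f$. Conversely, a bijective isometry clearly induces an isomorphism.

(c) Put $\chi(b)=1$ if $b(g_e)(e)=n$ for all~$e$, and $\chi(b)=0$ otherwise. This is a character. Since $\xi(x)=\bigoplus_e\xi(g_e)\odot x(e)$, we have $\chi(x\xi)=1$ if and only if $\xi(x)=n$. If $x(e)<y(e)$, the linear form $\xi(t)=t(e)\odot(n-y(e))$ satisfies $\xi(x)<n=\xi(y)$.
\end{proof}

Say that $f$ is an \emph{antipode} of~$e$ if $d(f,t)+d(t,e)=n$ for all $t\in E$.

\begin{theorem}\label{antipodal}
Let $n\geq2$ and let $E$ be an $n$-space. Then $P_E$ is a pole object if and only if every point of~$E$ has an antipode.
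\end{theorem}

\begin{proof}
By Lemma~\ref{spaces}, it is enough to prove that $P_E-\{g_e\}$ is a retract if and only if $e$ has an antipode.

Let $u$ be a retraction and let $y=u(g_e)\neq g_e$. Since $u$ fixes $g_e\odot1$, we have $y\odot1=g_e\odot1$. As $n\geq2$, this gives $y(e)=0$, so $y\leq g_e$. Choose $f$ with $y(f)<d(f,e)$. The same equation forces $y(f)=n-1$ and $d(f,e)=n$. By the triangle inequality, $h=n-d(f,-)$ belongs to~$P_E$. We have $h(e)=0$, so $h\oplus g_e=h$. If $h\neq g_e$, applying~$u$ gives $h\oplus y=h$, which is impossible since $y(f)<n=h(f)$. So $h=g_e$, which says that $f$ is an antipode of~$e$.

Conversely, let $f$ be an antipode of~$e$ and define an endomorphism by
$$u(x)=x\oplus\big(g_f\odot(n-1)\odot x(e)\big).$$
Then $u(x)=x$ unless $x(e)=0$ and $x(f)=n$. These two conditions give $n-d(f,t)\leq x(t)\leq d(t,e)$ for all~$t$, hence $x=g_e$. Finally $u(g_e)(f)=n-1\neq g_e(f)$. Thus $u$ is a retraction onto $P_E-\{g_e\}$.
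\end{proof}

Together with Theorem~\ref{pole}(c), this proves Theorem~\ref{explicit}(b). Examples are given by the path metrics of the $n$-cube, of the cycle of length~$2n$, and of the directed cycle of length~$n+1$.

\section{Further examples}\label{S-examples}

\begin{example}
Let $A$ be a finite ring and $P$ a finite projective module. Since $\End(P)\cong P\otimes_AP^*$, the faithful characters correspond to the injective $A$-linear maps $P\to\Hom(P^*,\kb^\times)$. Such a map can exist only if $|P|$ is invertible in~$k$, and the target is then the injective hull of $P/\rad(P)$. So condition~(b) of Theorem~\ref{main} says that $|P|$ is invertible in~$k$ and that the socle of~$P$ embeds in $P/\rad(P)$. Condition~(c) says that the group $1+\Hom(P/N,P)$ has no nonzero invariants in~$V$ whenever the simple quotient $P/N$ is not projective. For $A=\FF_q$ with $q$ invertible in~$k$, both conditions are automatic, in agreement with~\cite{Ku}.
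\end{example}

\begin{example}
Several features of the Boolean case do not persist.
\begin{enumerate}
\item A faithful character need not exist. Let $P=A$ be the lattice $\{0<a<1\}$, with join and meet as operations. Its maximal ideal $aA$ is split. A character with $\chi(a)=1$ does not separate $a$ from~$0$, and a character with $\chi(a)=0$ does not separate $a$ from~$1$. So $S_{A,k}$ is not projective.
\item Every finite group $\Gamma$ is the automorphism group of a pole object. Let $A=\Gamma\cup\{0,\infty\}$, where addition is the join for the order with $0<\gamma<\infty$ and $\Gamma$ an antichain, and where $\infty x=x\infty=\infty$ for $x\neq0$. The indicator function of $\{0,1\}$ is a faithful character of~$A$. The only maximal right ideal is~$\infty A$, which is split.
\item A simple projective functor need not be injective. Let $A$ be the semiring of upper triangular Boolean matrices of size~$2$ and let $P=e_{22}A$. This module has two elements and is a pole object, while $|P^*|=4$. Now apply Proposition~\ref{injective}.
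\end{enumerate}
\end{example}

\begin{example}\label{infinite}
The hypothesis on evaluations cannot be removed from Theorem~\ref{main}. Let $A=\mathbb Z\cup\{\pm\infty\}$ be the Sugihara chain: the sum is the maximum, and the product of $a$ and $b$ is the factor of larger absolute value, or the smaller factor if $|a|=|b|$. The zero is $-\infty$ and the identity element is the integer~$0$. We have $ab\leq0$ if and only if $a\leq-b$, so the indicator function of $\{a\mid a\leq0\}$ is a faithful character of $P=A$.

The idempotent $\varepsilon=[0]-[1]$ spans a one-dimensional projective $kA$-module~$W$. By Proposition~\ref{consequences}(b), $\varepsilon F_P\cong L_{P,W}=S_{P,W}$, so this functor is simple and projective. Its evaluation at~$A^2$ contains the linearly independent elements $\varepsilon[(0,a)]$, for $a\in A$.
\end{example}

\begin{thebibliography}{DTV}

\bibitem[BT1]{BT1}
S.~Bouc, J.~Th\'evenaz.
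\newblock Correspondence functors and finiteness conditions,
\newblock {\em J. Algebra} 495 (2018), 150--198.

\bibitem[BT2]{BT2}
S.~Bouc, J.~Th\'evenaz.
\newblock Simple and projective correspondence functors,
\newblock arXiv:1902.09816.

\bibitem[DG]{DG}
A.~Djament, T.~Gaujal.
\newblock Generic representations of finite general linear groups in cross characteristic,
\newblock arXiv:2305.02581.

\bibitem[DTV]{DTV}
A.~Djament, A.~Touz\'e, C.~Vespa.
\newblock D\'ecompositions \`a la Steinberg sur une cat\'egorie additive,
\newblock arXiv:1904.09190.

\bibitem[Ko]{Ko}
L.~G.~Kov\'acs.
\newblock Semigroup algebras of the full matrix semigroup over a finite field,
\newblock {\em Proc. Amer. Math. Soc.} 116 (1992), 911--919.

\bibitem[Ku]{Ku}
N.~J.~Kuhn.
\newblock Generic representation theory of finite fields in nondescribing characteristic,
\newblock {\em Adv. Math.} 272 (2015), 598--610.

\bibitem[Sa]{Sa}
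L.~Santocanale.
\newblock Dualizing sup-preserving endomaps of a complete lattice,
\newblock arXiv:2101.10493.

\bibitem[St1]{St1}
B.~Steinberg.
\newblock {\em Representation theory of finite monoids},
\newblock Universitext, Springer, 2016.

\bibitem[St2]{St2}
B.~Steinberg.
\newblock Factoring the Dedekind--Frobenius determinant of a semigroup,
\newblock arXiv:2108.02166.

\bibitem[Wo]{Wo}
J.~A.~Wood.
\newblock Duality for modules over finite rings and applications to coding theory,
\newblock {\em Amer. J. Math.} 121 (1999), 555--575.

\end{thebibliography}

\end{document}
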